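\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eqdef}{\triangleq}
\newcommand{\wand}{\mathrel{-\!\!\ast}}
\newcommand{\later}{{\triangleright}\,}
\newcommand{\upd}{{|\!\!\Rrightarrow}\,}
\newcommand{\delay}{{\blacklozenge}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\False}{\mathsf{False}}
\newcommand{\iProp}{\mathsf{iProp}}
\newcommand{\iProto}{\mathsf{iProto}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Name}{\mathsf{Name}}
\newcommand{\State}{\mathsf{State}}
\newcommand{\Capa}{\mathsf{Cap}}
\newcommand{\hoare}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\code}[1]{\mathtt{#1}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\sendp}[1]{{!}\,\vec x\,\langle v\rangle\{P\}.\,#1}
\newcommand{\recvp}[1]{{?}\,\vec x\,\langle v\rangle\{P\}.\,#1}
\newcommand{\sendv}[1]{{!}\langle #1\rangle.\,}
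\newcommand{\recvv}[1]{{?}\langle #1\rangle.\,}
\newcommand{\pend}{\kw{end}}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\own}{\rightarrowtail}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\outs}[1]{\xrightarrow{!#1}}
\newcommand{\ins}[1]{\xrightarrow{?#1}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\msg}{\mathsf{msg}}
\newcommand{\saved}{\mathsf{saved}}
\newcommand{\lst}{\mathsf{list}}
\newcommand{\inbox}{\mathsf{inbox}}
\newcommand{\islock}{\mathsf{is\_lock}}
\newcommand{\lk}{\mathit{lk}}
\newcommand{\rn}[1]{\textsc{#1}}

\title{Actris 2.0 by Predicate Transformers:\\
A Short Soundness Proof for Asynchronous Subprotocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Actris 2.0 is a concurrent separation logic for message passing whose
subprotocol relation lets a thread send ahead of pending receives. Its soundness
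proof solves a recursive domain equation for protocols and develops their theory
by L\"ob induction. We give a simpler proof for the same rules and the same
channel implementation. In our model a protocol is a pair of predicate
transformers. Duality exchanges the two components, append is function
composition, and the subprotocol relation is pointwise separating implication.
Asynchrony is handled by a diamond property of a fixed transition system, which
holds by unfolding a definition. We solve no domain equation, and use L\"ob
induction only for the polling loop of the receive operation. The model also
shows that the side conditions of two subprotocol rules can be dropped.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A thread that writes to a buffered channel need not wait for its peer. Programs
exploit this by sending early, so that messages travel in both directions at
once. The logic \textbf{Actris 2.0} of Hinrichsen, Bengtson and
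Krebbers~\cite{actris} verifies such programs, including ones that exchange
references, functions and channels. It extends Iris~\cite{iris} with an assertion
$c \own p$, which gives its holder the right to use the endpoint $c$ according to
the \emph{dependent separation protocol} $p$.

The main theorem of \cite{actris} is adequacy: a program verified in Actris is
safe, and its result satisfies its postcondition. This follows at once from
adequacy of Iris when the Actris connectives have been defined in Iris and the
Actris rules have been proved from those definitions. All the work is in that
model. In this paper we build a new one, using no lemma of \cite{actris}.

\subsection{Sending ahead of receiving}

In the following program both threads send before they receive:
\[
\kw{let}\ (c,c') = \code{new\_chan}\,()\ \kw{in}\
\kw{fork}\,\{\code{send}\ c'\ 1;\ \code{recv}\ c'\};\
\code{send}\ c\ 2;\ \code{recv}\ c
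\]
Endpoints are created with dual protocols, so if $c$ follows
$\sendv{2}\recvv{1}\pend$, then $c'$ is told to receive first. Actris accepts the
program because the protocol of $c'$ can be weakened along the \emph{subprotocol
relation}:
\[
\recvv{2}\sendv{1}\pend \ \sub\ \sendv{1}\recvv{2}\pend
\]
This rule is the hard part of soundness. Protocols attach resources to messages,
and a proof of $p \sub q$ may own resources and move them between messages. The
resources of an early send may therefore come from a message that the peer has
not yet sent.

The original model takes protocols to be infinite trees and defines $\sub$ as a
guarded simulation between them. A simpler model is given by
MiniActris~\cite{miniactris}, but it concerns a different channel implementation
and does not have the swapping rule.

\subsection{Protocols as predicate transformers}

We separate the protocols from the channel. The channel is described by one
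transition system, independent of any protocol. Its transitions $s \outs{v} t$
and $s \ins{w} t$ are Iris propositions, so they can carry resources. An early
send is a transition that owns the means to complete every square of this form:
\[
\begin{array}{ccc}
s & \ins{w} & s' \\
{\scriptstyle !v}\downarrow\phantom{\scriptstyle !v} & &
\phantom{\scriptstyle !v}\downarrow{\scriptstyle !v} \\
t & \ins{w} & t'
\end{array}
\]
A buffer is a path of receive transitions. A send passes the buffered messages by
completing one square for each.

A protocol only has to say which predicate an endpoint satisfies now, given the
predicate that it should satisfy when the protocol is over. We record one such
transformer for each side of the channel. The operations on protocols become
operations on pairs of functions, and their laws need no induction.

\subsection{Contributions and outline}

We recall the channel implementation (\S\ref{sec:language}), the facts about Iris
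that we use (\S\ref{sec:iris}), and the rules to be proved (\S\ref{sec:actris}).
Our contributions are as follows:
\begin{itemize}
\item We define a transition system with a diamond property
  (\S\ref{sec:states}), and two modalities over it that validate swapping
  (\S\ref{sec:modalities}).
\item We model protocols without a recursive domain equation
  (\S\ref{sec:protocols}), and subprotocols without recursion
  (\S\ref{sec:subprotocols}).
\item We verify the unmodified channel implementation (\S\ref{sec:ownership}) and
  obtain adequacy of Actris 2.0 (\S\ref{sec:adequacy}).
\end{itemize}
We compare the two proofs, and credit the ideas that we borrow, in
\S\ref{sec:related}. Unlike the original, our proof has not been mechanised.

\section{Programming language semantics}
\label{sec:language}

Programs are written in HeapLang, the untyped concurrent ML-like language of
Iris. A channel consists of two mutable linked lists and a spin lock. The
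endpoint $(l,r,\lk)$ writes to $l$ and reads from $r$. The code is that of
\cite[\S2]{actris}:
\begin{align*}
\code{new\_chan}\,() :={}& \kw{let}\ (l,r,\lk) =
  (\code{lnil}\,(),\code{lnil}\,(),\code{new\_lock}\,())\ \kw{in}\
  ((l,r,\lk),(r,l,\lk))\\
\code{send}\ c\ v :={}& \kw{let}\ (l,r,\lk) = c\ \kw{in}\ \code{acquire}\ \lk;\\
  & \code{lsnoc}\ l\ v;\ \code{skipN}\ (\code{llength}\ r);\ \code{release}\ \lk\\
\code{try\_recv}\ c :={}& \kw{let}\ (l,r,\lk) = c\ \kw{in}\ \code{acquire}\ \lk;\\
  & \kw{let}\ y = (\kw{if}\ \code{lisnil}\ r\ \kw{then}\ \code{None}\
    \kw{else}\ \code{Some}\,(\code{lpop}\ r))\ \kw{in}\ \code{release}\ \lk;\ y\\
\code{recv}\ c :={}& \kw{match}\ \code{try\_recv}\ c\ \kw{with}\
  \code{None} \Rightarrow \code{recv}\ c \mid \code{Some}\ v \Rightarrow v\\
\code{skipN}\ n :={}& \kw{if}\ 0<n\ \kw{then}\ \code{skipN}\ (n-1)\ \kw{else}\ ()
\end{align*}

\section{The Iris logic}
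\label{sec:iris}

This section lists what we take from Iris~\cite{iris,hogs,notes}: its types and
modalities (\S\ref{sec:iris-basic}), standard ghost state and libraries
(\S\ref{sec:iris-libs}), and adequacy (\S\ref{sec:iris-adequacy}). None of it is
specific to message passing.

\subsection{Guarded recursion and modalities}
\label{sec:iris-basic}

The type $\iProp$ of Iris propositions is a complete ordered family of
equivalences (COFE). COFEs are closed under products, functions from a set, and
non-expansive function spaces. A contractive map from an inhabited COFE to itself
has a fixed point; this is the guarded recursion operator $\mu$. The connectives
are non-expansive, and the later modality $\triangleright$ is contractive.

A subset of a COFE defined by entailments $F_i(z) \vdash G_i(z)$, with all $F_i$
and $G_i$ non-expansive, is again a COFE. Indeed, such an entailment says that
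$F_i(z) \wand G_i(z)$ is $n$-equal to $\True$ for every $n$, and this passes to
limits.

Both $\triangleright$ and the update modality $\upd$ are monotone, can be
introduced ($P \vdash \later P$ and $P \vdash \upd P$), and admit framing.
Consecutive updates collapse into one. When proving a Hoare triple, we may remove
an update from a hypothesis at any time, and one later from every hypothesis at
each pure reduction step. We abbreviate $\delay P \eqdef \later\later\upd P$.
Then
\begin{equation}
\hoare{\delay^n P}{\code{skipN}\ n}{P}
\label{eq:skip}
\end{equation}
follows by induction on $n$. For $n>0$ the program reaches $\code{skipN}\ (n-1)$
in four pure steps (application, comparison, conditional, subtraction), and two
steps suffice to remove one $\delay$.

\subsection{Ghost state, locks and lists}
\label{sec:iris-libs}

Let $\Name$ be the set of ghost names and let $Y$ be a set. For
$\Phi : Y \to \iProp$ there is a persistent, hence duplicable, \emph{saved
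predicate} assertion $\saved(\gamma,\Phi)$ with
\[
\vdash \upd \exists\gamma.\ \saved(\gamma,\Phi)
\qquad\qquad
\saved(\gamma,\Phi) * \saved(\gamma,\Psi) \vdash \later(\Phi(y) = \Psi(y)).
\]
A \emph{ghost variable} with values in $Y$ has two halves
$\alpha \mapsto_\bullet y$ and $\alpha \mapsto_\circ y$. Under an update, both
halves can be allocated with any value, or jointly changed to any value. Two
halves of the same variable hold equal values.

The assertion $\islock\ \lk\ R$ is the Iris invariant
$\exists b.\ \lk \mapsto b * (b = \kw{true} \lor R)$. It is persistent and
respects logical equivalence of $R$. The call $\code{new\_lock}\,()$ returns $\lk$
with $\lk \mapsto \kw{false}$, and invariant allocation turns
$\lk \mapsto \kw{false} * R$ into $\islock\ \lk\ R$. Moreover,
\[
\hoare{\islock\ \lk\ R}{\code{acquire}\ \lk}{R}
\qquad\qquad
\hoare{\islock\ \lk\ R * R}{\code{release}\ \lk}{\True}.
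\]

As in \cite{actris}, the list operations have their usual sequential
specifications. The call $\code{lnil}\,()$ returns $l$ with $\lst(l,[\,])$. Given
$\lst(l,\vec v)$, the calls $\code{llength}\ l$ and $\code{lisnil}\ l$ preserve it
and return $|\vec v|$ and whether $\vec v$ is empty, while $\code{lsnoc}\ l\ v$
yields $\lst(l,\vec v\cdot[v])$. Given $\lst(l,[w]\cdot\vec w)$, the call
$\code{lpop}\ l$ returns $w$ and yields $\lst(l,\vec w)$.

\subsection{Adequacy of Iris}
\label{sec:iris-adequacy}

We write $\mathsf{safe}\ e$ if, from any initial heap, every thread of every
configuration reachable from $e$ is a value or can take a step. We write
$\mathsf{post\_valid}(e,\varphi)$ if $\varphi(v)$ holds whenever the main thread
of such a configuration is a value $v$.

\begin{theorem}[Adequacy of Iris \cite{iris}]
\label{thm:iris}
For a meta-level predicate $\varphi$ on values, an Iris proof of
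$\hoare{\True}{e}{v.\ \varphi(v)}$ implies $\mathsf{safe}\ e$ and
$\mathsf{post\_valid}(e,\varphi)$.
\end{theorem}

\section{The Actris logic}
\label{sec:actris}

Actris adds a type $\iProto$ with constructors $\pend$, $\sendp{p}$ and
$\recvp{p}$. The last two send or receive the value $v$ together with the
resources $P$, and continue as $p$. The variables $\vec x$ bind in $v$, $P$ and
$p$. They may have any type, including $\iProp$ and $\iProto$. We write
$\sendv{v}p$ and $\recvv{v}p$ when there are no variables and $P$ is $\True$, and
$[\vec a]$ for the substitution of $\vec a$ for $\vec x$. There are operations
$\dual p$ (dual) and $p \cdot q$ (append), and propositions $p \sub q$ and
$c \own p$.

Figure~\ref{fig:rules} contains all the primitive rules of Actris 2.0
\cite[\S4 and \S6]{actris}. The original requires $q \neq \pend$ in
\rn{Send-out} and \rn{Recv-out}; we prove both rules without this condition. For
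protocols to be definable by guarded recursion, we must also establish the
following property:
\begin{itemize}
\item[(G)] $\iProto$ is an inhabited COFE and all the operations are
  non-expansive. The constructors are contractive in their tails, and $c \own p$
  is contractive in $p$.
\end{itemize}

\begin{figure}[t]
\textbf{Equations:}
\begin{align*}
\dual{\sendp{p}} &= \recvp{\dual p} &
  (\sendp{p})\cdot q &= \sendp{(p\cdot q)}\\
\dual{\recvp{p}} &= \sendp{\dual p} &
  (\recvp{p})\cdot q &= \recvp{(p\cdot q)}\\
\dual{\pend} &= \pend \qquad \dual{\dual p} = p &
  p\cdot\pend &= p = \pend\cdot p\\
\dual{p\cdot q} &= \dual p\cdot\dual q &
  p_1\cdot(p_2\cdot p_3) &= (p_1\cdot p_2)\cdot p_3
\end{align*}
\textbf{Subprotocols:}
\begin{align*}
\forall\vec x.\ P \wand (q \sub \sendv{v}p) &\ \vdash\ q \sub \sendp{p}
  \tag{\rn{Send-out}}\\
\forall\vec x.\ P \wand (\recvv{v}p \sub q) &\ \vdash\ \recvp{p} \sub q
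  \tag{\rn{Recv-out}}\\
P[\vec a] &\ \vdash\ \sendp{p} \sub \sendv{v[\vec a]}p[\vec a]
  \tag{\rn{Send-in}}\\
P[\vec a] &\ \vdash\ \recvv{v[\vec a]}p[\vec a] \sub \recvp{p}
  \tag{\rn{Recv-in}}\\
\later(p \sub q) &\ \vdash\ \sendv{v}p \sub \sendv{v}q \tag{\rn{Send-mono}}\\
\later(p \sub q) &\ \vdash\ \recvv{v}p \sub \recvv{v}q \tag{\rn{Recv-mono}}\\
&\ \vdash\ \recvv{w}\sendv{v}p \sub \sendv{v}\recvv{w}p \tag{\rn{Swap}}\\
&\ \vdash\ p \sub p \tag{\rn{Refl}}\\
(p_1 \sub p_2) * (p_2 \sub p_3) &\ \vdash\ p_1 \sub p_3 \tag{\rn{Trans}}\\
q \sub p &\ \vdash\ \dual p \sub \dual q \tag{\rn{Dual}}\\
(p_1 \sub p_2) * (q_1 \sub q_2) &\ \vdash\ p_1\cdot q_1 \sub p_2\cdot q_2
  \tag{\rn{Append}}
\end{align*}
\textbf{Channels:}
\begin{gather*}
(c \own p) * (p \sub q)\ \vdash\ c \own q \tag{\rn{Chan-mono}}\\
\hoare{\True}{\code{new\_chan}\,()}
  {w.\ \exists c,c'.\ w=(c,c') * c \own p * c' \own \dual p} \tag{\rn{New}}\\
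\hoare{(c \own \sendp{p}) * P[\vec a]}{\code{send}\ c\ v[\vec a]}
  {c \own p[\vec a]} \tag{\rn{Send}}\\
\hoare{c \own \recvp{p}}{\code{recv}\ c}
  {w.\ \exists\vec a.\ w = v[\vec a] * c \own p[\vec a] * P[\vec a]}
  \tag{\rn{Recv}}
\end{gather*}
\caption{The rules of Actris 2.0. The variables $\vec x$ are not free in $q$.}
\label{fig:rules}
\end{figure}

\section{The model of Actris}
\label{sec:model}

We first define endpoint states and their transitions (\S\ref{sec:states}), and
modalities for sending and receiving a single value (\S\ref{sec:modalities}).
From these we build protocols (\S\ref{sec:protocols}) and subprotocols
(\S\ref{sec:subprotocols}). We then connect the transitions to the physical
buffers (\S\ref{sec:ownership}) and conclude adequacy (\S\ref{sec:adequacy}).

\subsection{The model of endpoint states}
\label{sec:states}

A \emph{state} is a ghost name with a bit: $\State \eqdef \Name \times \{!,?\}$.
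In state $\gamma^!$ it is our turn to send, and in state $\gamma^?$ it is the
peer's turn. We write $\bar s$ for $s$ with its bit flipped, which is the same
state seen from the other side. The predicate saved at $\gamma$ gives the
resources that must accompany a message $w$ that takes the receiver to state $t$:
\[
\msg_\gamma(w,t) \eqdef
\exists \Phi : \Val\times\State \to \iProp.\ \saved(\gamma,\Phi) * \later\Phi(w,t)
\]
Transitions are Iris propositions. A receive is a send seen from the other side,
so we let $s \ins{w} t$ abbreviate $\bar s \outs{w} \bar t$. Sends are defined by
\begin{align*}
\gamma^! \outs{v} t \eqdef{}& \msg_\gamma(v,\bar t)\\
\gamma^? \outs{v} t \eqdef{}& \forall w,s'.\ \msg_\gamma(w,s') \wand
  \delay\,\exists t'.\ (s' \outs{v} t') * (t \ins{w} t')
\end{align*}
Both recursive occurrences are under a later, so this is a guarded definition. We
will only fold and unfold it. The first clause is an ordinary send, and it gives
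$(\gamma^? \ins{w} t) = \msg_\gamma(w,t)$. The second clause is an early send: it
promises to complete the square once the peer has moved.

\begin{lemma}[Diamond]
\label{lem:diamond}
$(s \outs{v} t) * (s \ins{w} s') \ \vdash\
\delay\,\exists t'.\ (s' \outs{v} t') * (t \ins{w} t')$.
\end{lemma}
\begin{proof}
If $s = \gamma^?$, the second premise is $\msg_\gamma(w,s')$, and we apply the
first premise to it. If $s = \gamma^!$, the premises are $\msg_\gamma(v,\bar t)$
and $\gamma^? \outs{w} \bar s'$. Applying the second to the first gives
$\delay\,\exists u.\ (\bar t \outs{w} u) * (\bar s' \ins{v} u)$, which is the
conclusion with $t' = \bar u$.
\end{proof}

A list of incoming messages is described by a path:
\[
(s \ins{[\,]} u) \eqdef (s = u)
\qquad\qquad
(s \ins{[w]\cdot\vec w} u) \eqdef \exists s'.\ (s \ins{w} s') * (s' \ins{\vec w} u)
\]
By induction on $\vec w$, a path can also be extended by a transition at its far
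end.

\begin{lemma}[Passing a buffer]
\label{lem:strip}
$(s \outs{v} t) * (s \ins{\vec w} u) \ \vdash\
\delay^{|\vec w|}\,\exists u'.\ (u \outs{v} u') * (t \ins{\vec w} u')$.
\end{lemma}
\begin{proof}
We use induction on $\vec w$. For the empty list take $u' = t$. Otherwise the path
starts with some $s \ins{w} s'$, and Lemma~\ref{lem:diamond} gives
$s' \outs{v} t'$ and $t \ins{w} t'$ under one $\delay$. Apply the induction
hypothesis to $s' \outs{v} t'$ and the rest of the path, and put $t \ins{w} t'$ in
front of the resulting path.
\end{proof}

\subsection{The model of sending and receiving}
\label{sec:modalities}

A \emph{capability} describes an endpoint at a moment when it is not waiting.
Either it has the turn at some name $\gamma$, or a message $w$ has just arrived
and left it in state $t$. Capabilities are ordered pointwise:
\[
\Capa \eqdef (\Name + \Val\times\State) \to \iProp
\qquad\qquad
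A \le B \eqdef \forall z.\ A(z) \wand B(z)
\]
A capability holds \emph{at} a waiting state if it will hold whichever message
arrives:
\[
A \at \gamma^! \eqdef A(\gamma)
\qquad\qquad
A \at \gamma^? \eqdef \forall w,t.\ \msg_\gamma(w,t) \wand \later A(w,t)
\]
In both cases we immediately have
\begin{equation}
(A \le B) * (A \at s) \ \vdash\ B \at s.
\label{eq:at}
\end{equation}
The next lemma is the only place where we use the rules for saved predicates.

\begin{lemma}[Fresh states]
\label{lem:fresh}
$\vdash \upd\exists\delta.\ (A \at \delta^?) *
\big(\forall w,t.\ A(w,t) \wand \msg_\delta(w,t)\big)$.
\end{lemma}
\begin{proof}
Allocate $\saved(\delta,\Phi)$, where $\Phi$ is the restriction of $A$ to
$\Val\times\State$, and use a copy for each conjunct. For the first,
$\msg_\delta(w,t)$ provides $\Psi$ with $\saved(\delta,\Psi)$ and
$\later\Psi(w,t)$, and agreement turns the latter into $\later A(w,t)$. For the
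second, take $\Phi$ as the witness.
\end{proof}

The capabilities to receive $v$, or to send $v$, and then continue with $A$ are:
\begin{align*}
(\In_v A)(\gamma) \eqdef{}& \False &
(\Out_v A)(\gamma) \eqdef{}&
  \upd\exists t'.\ (\gamma^! \outs{v} t') * \later(A \at t')\\
(\In_v A)(w,t) \eqdef{}& (w = v) * \later(A \at t) &
(\Out_v A)(w,t) \eqdef{}&
  \later\upd\exists t'.\ (t \outs{v} t') * A(w,t')
\end{align*}
The last clause sends $v$ after the arrival of $w$, and leaves $w$ for $A$ to
consume. The next lemma shows that $\Out_v A$ yields a send transition even if
nothing has arrived yet.

\begin{lemma}[Sending]
\label{lem:send}
$(\Out_v A) \at s \ \vdash\ \upd\exists t.\ (s \outs{v} t) * \later(A \at t)$.
\end{lemma}
\begin{proof}
For $s = \gamma^!$ this is the definition. For $s = \gamma^?$ the premise unfolds
to
\[
\forall w,s'.\ \msg_\gamma(w,s') \wand
\delay\,\exists t'.\ (s' \outs{v} t') * A(w,t').
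\]
Take $\delta$ from Lemma~\ref{lem:fresh} for $A$, and let $t = \delta^?$. The first
conjunct of that lemma gives $\later(A \at t)$. The second lets us replace
$A(w,t')$ above by $\msg_\delta(w,t')$, that is, by $t \ins{w} t'$. The result is
the definition of $\gamma^? \outs{v} t$.
\end{proof}

\begin{lemma}[Laws of the modalities]
\label{lem:modal}
The maps $\In_v$ and $\Out_v$ are contractive, and
\begin{enumerate}
\item[(a)] $\later(A \le B)$ entails both $\In_v A \le \In_v B$ and
  $\Out_v A \le \Out_v B$;
\item[(b)] $\vdash \In_w(\Out_v A) \le \Out_v(\In_w A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each defining clause, $A$ occurs at most once, positively and under a later.
This gives contractivity and, with \eqref{eq:at}, part (a). The left side of (b)
is false except at arguments $(w,t)$, where it is
$\later((\Out_v A) \at t)$. By Lemma~\ref{lem:send} this entails
$\later\upd\exists t'.\ (t \outs{v} t') * \later(A \at t')$, which is the right
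side at $(w,t)$.
\end{proof}

\subsection{The model of dependent separation protocols}
\label{sec:protocols}

Two capabilities are \emph{compatible} if they can be given to the two sides of
one state:
\[
A \bowtie B \eqdef \upd\exists s.\ (A \at s) * (B \at \bar s)
\]
This relation is symmetric. The constant capability $\top \eqdef \lambda z.\,\True$
holds at every state, so $\vdash \top \bowtie \top$.

A \emph{protocol} is a pair $p = (p^+,p^-)$ of non-expansive maps
$\Capa \to \Capa$ such that, for all $A$ and $B$,
\begin{align}
A \le B &\ \vdash\ p^\pm A \le p^\pm B \quad\text{(for each sign)}, \tag{M}\\
A \bowtie B &\ \vdash\ p^+A \bowtie p^-B. \tag{C}
\end{align}
We read $p^+A$ as the capability to follow $p$ and then continue with $A$, and
$p^-$ as the same for the peer. By \S\ref{sec:iris-basic}, the protocols form a
COFE, which we take as $\iProto$. The operations are:
\begin{gather*}
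\pend \eqdef (\mathrm{id},\mathrm{id})
\qquad\quad
\dual p \eqdef (p^-,p^+)
\qquad\quad
p\cdot q \eqdef (p^+\circ q^+,\ p^-\circ q^-)\\
(\sendp{p})^+A \eqdef \lambda z.\ \forall\vec x.\ P \wand \Out_v(p^+A)(z)\\
(\sendp{p})^-A \eqdef \lambda z.\ \exists\vec x.\ P * \In_v(p^-A)(z)\\
\recvp{p} \eqdef \dual{\sendp{\dual p}}
\end{gather*}
The variables $\vec x$ are bound by Iris quantifiers, so their types are
unrestricted.

\begin{lemma}[Protocols]
\label{lem:protocols}
These operations yield protocols and are non-expansive. The constructors are
contractive in their tails, and the equations of Figure~\ref{fig:rules} hold.
\end{lemma}
\begin{proof}
Identities satisfy (M) and (C). Both conditions are preserved by composition and,
as $\bowtie$ is symmetric, by exchanging components. It remains to check them for
$\sendp{p}$. Condition (M) follows from (M) for the tails and
Lemma~\ref{lem:modal}(a).

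For (C), assume $A \bowtie B$ and let $R \eqdef (\sendp{p})^-B$.
Lemma~\ref{lem:fresh} gives $\delta$ with $R \at \delta^?$ and
$\forall w,t.\ R(w,t) \wand \msg_\delta(w,t)$. We choose the state $\delta^!$, and
are left to prove
\[
\forall\vec x.\ P \wand \upd\exists t.\ \msg_\delta(v,\bar t) * \later(p^+A \at t).
\]
Introduce $\vec x$ and $P$. Condition (C) for the tail at $\vec x$ turns
$A \bowtie B$ into a state $t$ with $p^+A \at t$ and $p^-B \at \bar t$. The former
gives the second conjunct. The latter, with $\vec x$ and $P$, gives $R(v,\bar t)$
and hence $\msg_\delta(v,\bar t)$.

The operations are built from non-expansive maps, and tails occur only under the
contractive maps $\In_v$ and $\Out_v$. In each equation, the two sides unfold to
the same pair of functions.
\end{proof}

\subsection{The model of the subprotocol relation}
\label{sec:subprotocols}

A weaker protocol gives us a weaker capability and the peer a stronger one:
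\[
p \sub q \eqdef (\forall A.\ p^+A \le q^+A) \land (\forall A.\ q^-A \le p^-A)
\]
We call the conjuncts the \emph{positive} and the \emph{negative} half. They are
joined by an ordinary conjunction, so each may be proved using all available
resources.

\begin{lemma}[Subprotocols]
\label{lem:subprotocols}
The eleven subprotocol rules of Figure~\ref{fig:rules} hold.
\end{lemma}
\begin{proof}
Note that $(\sendv{v}p)^+A = \Out_v(p^+A)$ and $(\sendv{v}p)^-A = \In_v(p^-A)$. For
$\recvv{v}p$ the two modalities are exchanged.
\begin{itemize}
\item \rn{Refl} and \rn{Trans} hold in each half because they hold for $\wand$.
\item \rn{Dual}: the propositions $q \sub p$ and $\dual p \sub \dual q$ have the
  same two conjuncts, so they are equivalent.
\item \rn{Append}: in the positive half,
  $p_1^+(q_1^+A) \le p_1^+(q_2^+A) \le p_2^+(q_2^+A)$. In the negative half,
  $p_2^-(q_2^-A) \le p_2^-(q_1^-A) \le p_1^-(q_1^-A)$. Each chain uses (M) with
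  $q_1 \sub q_2$, and then $p_1 \sub p_2$.
\item \rn{Send-out}: in the positive half we obtain $\vec x$ and $P$ by introducing
  the $\forall$ and $\wand$ of the goal. In the negative half we obtain them by
  eliminating the $\exists$ and $*$ of the hypothesis. In both cases we pass them
  to the premise and apply the corresponding half of $q \sub \sendv{v}p$.
\item \rn{Send-in}: use $\vec a$ and $P[\vec a]$ to instantiate the $\forall$ in the
  positive half, and to witness the $\exists$ in the negative half.
\item \rn{Send-mono}: apply Lemma~\ref{lem:modal}(a), for $\Out_v$ in the positive
  half and for $\In_v$ in the negative half.
\item \rn{Recv-out}, \rn{Recv-in} and \rn{Recv-mono} are the previous three rules
  for the dual protocols, rewritten with the equivalence noted under \rn{Dual}.
\item \rn{Swap}: the two halves are
  $\In_w(\Out_v(p^+A)) \le \Out_v(\In_w(p^+A))$ and
  $\In_v(\Out_w(p^-A)) \le \Out_w(\In_v(p^-A))$. Both are instances of
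  Lemma~\ref{lem:modal}(b). \qedhere
\end{itemize}
\end{proof}

\subsection{The model of channel ownership}
\label{sec:ownership}

Each endpoint keeps its state in a ghost variable. The lock invariant says that
the endpoints would reach opposite sides of one state $u$ if both consumed their
incoming buffers:
\begin{align*}
\inbox(r,\alpha,u) \eqdef{}& \exists s,\vec w.\
  \lst(r,\vec w) * (\alpha \mapsto_\bullet s) * (s \ins{\vec w} u)\\
I(r,\alpha,l,\beta) \eqdef{}& \exists u.\
  \inbox(r,\alpha,u) * \inbox(l,\beta,\bar u)\\
c \own p \eqdef{}& \exists l,r,\lk,\alpha,\beta,s.\
  c = (l,r,\lk) * \islock\ \lk\ I(r,\alpha,l,\beta) *{}\\
  &\qquad (\alpha \mapsto_\circ s) * \later(p^+\top \at s)
\end{align*}
The invariant mentions no protocol. It is also symmetric:
$I(r,\alpha,l,\beta)$ and $I(l,\beta,r,\alpha)$ are equivalent.

\begin{lemma}[Channels]
\label{lem:channels}
The four channel rules of Figure~\ref{fig:rules} hold.
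\end{lemma}
\begin{proof}
\rn{Chan-mono}. Apply \eqref{eq:at} under the later, using the positive half of
$p \sub q$ at $\top$.

\medskip\noindent
\rn{New}. Execute the three allocations. Condition (C) and $\top \bowtie \top$ give
a state $s$ with $p^+\top \at s$ and $p^-\top \at \bar s$. Allocate $\alpha$ with
value $s$ and $\beta$ with value $\bar s$. Then $I(r,\alpha,l,\beta)$ holds with
$u = s$ and two empty paths, and we make it the lock invariant. This gives
$(l,r,\lk) \own p$. By symmetry of $I$ and $\dual p^{\,+} = p^-$, it also gives
$(r,l,\lk) \own \dual p$.

\medskip\noindent
\rn{Send}. Write $v_0 \eqdef v[\vec a]$ and $A \eqdef p[\vec a]^+\top$, and let $s$
be the state of the endpoint. The first reduction step removes the later from our
capability. The resources $P[\vec a]$ entail $(\sendp{p})^+\top \le \Out_{v_0}A$.
So \eqref{eq:at} and Lemma~\ref{lem:send} give a state $t$ with $s \outs{v_0} t$ and
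$\later(A \at t)$.

Acquire the lock. As the halves of $\alpha$ agree, we obtain $\lst(r,\vec w)$ and
$s \ins{\vec w} u$ for some $\vec w$ and $u$, along with
$\inbox(l,\beta,\bar u)$. The program appends $v_0$ to $l$ and runs
$\code{skipN}\ |\vec w|$. By Lemma~\ref{lem:strip} and \eqref{eq:skip}, we then have
a state $u'$ with
\[
(t \ins{\vec w} u') * (u \outs{v_0} u').
\]
Update $\alpha$ to $t$. The first conjunct gives $\inbox(r,\alpha,u')$. The second is
by definition $\bar u \ins{v_0} \bar u'$. It extends the peer's path to account for
the new last element of $l$, and gives $\inbox(l,\beta,\bar u')$. We release the
lock, keeping $\alpha \mapsto_\circ t$ and $\later(A \at t)$. These establish
$c \own p[\vec a]$.

\medskip\noindent
\rn{Recv}. We use L\"ob induction for the loop. Let
$R \eqdef (\recvp{p})^+\top$, so that
\[
R(z) = \exists\vec x.\ P * \In_v(p^+\top)(z).
\]
The first reduction step removes the later from the induction hypothesis and from
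our capability $R \at s$. Since $R(\gamma)$ is false for every name $\gamma$, the
state $s$ has the form $\gamma^?$.

Acquire the lock, obtaining $\lst(r,\vec w)$ and $\gamma^? \ins{\vec w} u$. If
$\vec w$ is empty, we release the lock unchanged and apply the induction hypothesis
to the recursive call. Otherwise $\vec w = [w]\cdot\vec w'$, and the path consists
of $\msg_\gamma(w,t)$ and $t \ins{\vec w'} u$ for some $t$. Applying
$R \at \gamma^?$ to the former gives $\later R(w,t)$. The program pops $w$. We
update $\alpha$ to $t$, restore $\inbox(r,\alpha,u)$ with the shorter path, and
release the lock. The step that reduces the $\kw{match}$ removes the later, leaving
\[
\exists\vec x.\ P * (w = v) * \later(p^+\top \at t).
\]
With $\alpha \mapsto_\circ t$, this is the postcondition for the result $w$.
\end{proof}

\subsection{Adequacy of Actris}
\label{sec:adequacy}

We can now prove the main result of \cite[\S9]{actris}.

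\begin{theorem}[Soundness and adequacy of Actris 2.0]
\label{thm:main}
For the channels of \S\ref{sec:language}, the connectives of Actris 2.0 can be
defined in Iris so that \textup{(G)} and all rules of Figure~\ref{fig:rules} hold.
Consequently, if $\varphi$ is a meta-level predicate on values and
$\hoare{\True}{e}{v.\ \varphi(v)}$ is derivable in Iris extended with these rules,
then $\mathsf{safe}\ e$ and $\mathsf{post\_valid}(e,\varphi)$.
\end{theorem}
\begin{proof}
The rules are Lemmas~\ref{lem:protocols}, \ref{lem:subprotocols}
and~\ref{lem:channels}. For (G), the COFE $\iProto$ contains $\pend$, and
Lemma~\ref{lem:protocols} covers the operations on protocols. The propositions
$p \sub q$ and $c \own p$ are built from non-expansive maps, and in the latter $p$
occurs only under a later. Replacing each Actris connective by its definition, and
each rule by its proof, therefore turns an Actris derivation into an Iris
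derivation. Theorem~\ref{thm:iris} applies to that derivation.
\end{proof}

\section{Related work}
\label{sec:related}

We compare with the original proof (\S\ref{sec:rel-actris}), other logics of the
Actris family (\S\ref{sec:rel-family}), and work on session subtyping and predicate
transformers (\S\ref{sec:rel-ideas}).

\subsection{The original model}
\label{sec:rel-actris}

The logic, the implementation and the theorem are due to Hinrichsen et
al.~\cite{actris}. Two ingredients of our model adapt theirs. The invariant $I$ has
the shape of their protocol consistency relation, in which two buffers lead to a
dual pair. Our clause for an early send plays the role of the receive--send clause
of their subprotocol relation. We apply both to states instead of protocols, which
makes the rest of their construction unnecessary:
\begin{center}
\begin{tabular}{l|l|l}
& \textbf{Original model} & \textbf{This paper}\\ \hline
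Protocols & recursive domain equation & pairs of functions\\
Dual and append & guarded fixed points & exchange and composition\\
Their equations & L\"ob induction & unfolding\\
Subprotocols & guarded fixed point & pointwise $\wand$\\
\rn{Refl}, \rn{Trans}, \rn{Dual}, \rn{Append} & L\"ob induction for each & no induction\\
Ghost variables hold & protocols & a name and a bit\\
Passing a buffer & case analyses on $\sub$ & Lemmas~\ref{lem:diamond} and~\ref{lem:strip}
\end{tabular}
\end{center}
To store protocols in ghost state, the original must also solve its domain equation
functorially in $\iProp$ \cite[\S9.7]{actris}. What we use in its place is one
guarded definition, that of transitions, and the standard saved predicates of Iris.
Both proofs rely on Iris's own construction of $\iProp$.

The two models validate the same stated rules but are not the same model. We do not
claim that each of our protocols is $\pend$, a send or a receive; no rule of the
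logic requires this.

\subsection{Dependent separation protocols}
\label{sec:rel-family}

MiniActris, by Jacobs, Hinrichsen and Krebbers~\cite{miniactris}, is the closest
earlier simplification. It already avoids a domain equation and has a non-recursive
subprotocol relation, and it needs no higher-order ghost state. It achieves this by
implementing a session as a chain of one-shot channels, as in the encoding of Dardha
et al.~\cite{dardha}. Messages are then in transit in one direction at a time, and
\rn{Swap} is not available. Our proof of (C), in which the sender creates the next
state and hands one side of it to the receiver, is a ghost version of that idea.

Gondelman et al.~\cite{rclib} and Somers and Krebbers~\cite{linking} verify other
asynchronous channel implementations by building on the original Actris model.
Further logics treat deadlock freedom~\cite{linear}, multiparty
communication~\cite{multris} and mixed choice~\cite{mixtris}. We know of no earlier
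proof of the full logic of Figure~\ref{fig:rules} that avoids a recursive domain of
protocols.

\subsection{Session subtyping and predicate transformers}
\label{sec:rel-ideas}

The swapping rule comes from asynchronous session subtyping~\cite{mostrous}.
Padovani and Zavattaro~\cite{padovani} describe that subtyping by a transition system
on session types with early outputs and late inputs. Bravetti et al.~\cite{bravetti}
discuss the diamond property for such a system, and McDermott and
Yoshida~\cite{mcdermott} use related transitions for multiparty types. Our
transitions are a resource-carrying analogue, defined on names instead of types.
Lemma~\ref{lem:strip} is the strip lemma argument from the theory of
confluence~\cite{barendregt}.

De Vilhena and Pottier~\cite{hazel} interpret Actris-style protocols for effect
handlers as predicate transformers, reading binders and payloads with $\exists$, $*$,
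$\forall$ and $\wand$ as we do. Lange and Yoshida~\cite{lange} characterise session
subtyping by modal formulae. Representing append by composition is the device of
Hughes~\cite{hughes}, and representing duality by exchanging the components of a pair
is familiar from the Chu construction~\cite{barr}.

\section{Conclusion and future work}

We have proved Actris 2.0 sound by interpreting protocols as pairs of predicate
transformers over a transition system with a diamond property. Two directions remain
open.

\paragraph{Mechanisation.}
The model uses only standard Iris components. A mechanisation would show how well it
supports the existing Actris tactics.

\paragraph{Other implementations.}
Only Lemma~\ref{lem:channels} depends on the channel code. It removes two laters and
an update per buffered message, where the original removes one later. The existing
$\code{skipN}$ call provides enough steps for this, but other implementations would
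need their own way of doing so.

\end{document}
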